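\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DI}{D^{\mathrm I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Maps from the ball into classical domains of type I]{On proper holomorphic maps from the ball into classical domains of type I: Rigidity in arbitrary rank}
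\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the linearity theorem of Webster, Faran, and Huang to targets of arbitrary rank. Let $F$ be a proper holomorphic map from the $n$-ball into the domain of $p\times q$ strict contractions, smooth near one boundary point. If $q\le 2n-4p+2$, then $F$ satisfies a matrix form of the isometry equation and splits off a linear map on a family of subballs of codimension less than $p$. For $p=2$ we reduce the classification to data in a number of variables bounded in terms of $q-n$, and we show that $F$ is an isometry when $q\le n$. For $q>n$ we construct maps that are neither isometric nor split, including algebraic maps whose degree grows with $q-n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\BB^n\subset\CC^n$ be the unit ball and let
\[
\DI_{p,q}=\{A\in \mathrm{Mat}(p\times q;\CC)\mid I-AA^*>0\}
\]
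be the classical domain of type I. We call a holomorphic map $F\colon\BB^n\to\DI_{p,q}$ \emph{boundary regular} if it extends smoothly to a nonempty open subset of the sphere and sends this subset into $\partial\DI_{p,q}$. Every proper map that is smooth near one boundary point is boundary regular. The natural measure of codimension is
\[
c=p+q-1-n,
\]
the difference between the Levi ranks of the smooth part of $\partial\DI_{p,q}$ and of the sphere.

For $p=1$ the target is a ball, and such maps are linear up to automorphisms when $q\le 2n-2$, by Webster \cite{W}, Faran \cite{Fa}, and Huang \cite{H99}. For the type IV domain $D^{\mathrm{IV}}_m$, Xiao--Yuan \cite{XY} proved that they are isometries when $n\ge4$ and $m\le 2n-3$. Reiter--Son \cite{RS1,RS2} classified the cases $(n,m)=(2,3)$ and $(3,4)$, in the second of which the target is biholomorphic to $\DI_{2,2}$; see also Hien--Reiter--Son \cite{HRS}. These works leave open the form that rigidity should take for type I targets of higher rank. The results we know for such targets assume that the map is an isometry, as in Mok \cite{Mok} and Ding--Yuan \cite{DY}, or concern sources of higher rank or Shilov boundaries, as in Kim--Zaitsev \cite{KZ1,KZ2} and Gao \cite{G}. The method of \cite{XY} embeds the target into a generalized ball of almost the same dimension, whereas the Pl\"ucker embedding of $\DI_{p,q}$ has large codimension.

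Two maps are \emph{equivalent} if they differ by automorphisms of the source and the target. A map from a ball is \emph{split} if it is equivalent to
\[
z\longmapsto\begin{pmatrix} z&0\\0&h(z)\end{pmatrix},
\]
where $z$ is a row vector and $h$ is any holomorphic map into the type I domain of complementary size. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge3$ and $q\le 2n-4p+2$, and let $F\colon\BB^n\to\DI_{p,q}$ be boundary regular. Then the following hold:
\begin{enumerate}[(a)]
\item There is a holomorphic column vector $\nu\colon\BB^n\to\CC^p$ such that
\begin{equation}\label{e:iso}
\nu(z)^*\bigl(I-F(z)F(z)^*\bigr)^{-1}\nu(z)=\frac1{1-|z|^2}.
\end{equation}
\item There are an integer $0\le r\le p-1$ and an open subset of the sphere, foliated by its intersections with complex affine subspaces $\Pi$ of codimension $r$, such that the restriction of $F$ to each ball $\BB^n\cap\Pi$ is split.
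\end{enumerate}
\end{theorem}

For $p=1$, equation \eqref{e:iso} says that $F$ is an isometry, and we recover the linearity theorem in its sharp range. For any $p$, a solution $(F,\nu)$ of \eqref{e:iso} has a \emph{suspension}
\begin{equation}\label{e:susp}
(z,z'')\longmapsto\bigl(F(z),\ \nu(z)z''\bigr),\qquad z''\in\CC^l,\quad l\geq 1.
\end{equation}
This is a boundary regular map from $\BB^{n+l}$ into $\DI_{p,q+l}$, because $I-FF^*-|z''|^2\nu\nu^*$ is positive for $|z''|^2<1-|z|^2$ and singular when equality holds. Thus every map in Theorem~\ref{main} extends to balls of all higher dimensions with the same codimension $c$. In rank two we can also go in the opposite direction.

\begin{theorem}\label{two}
Let $q\le 2n-6$ and let $F\colon\BB^n\to\DI_{2,q}$ be boundary regular.
\begin{enumerate}[(a)]
\item Either $F$ is split, or $F$ is equivalent to the suspension of a solution of \eqref{e:iso} on a ball of dimension at most $q-n+3$.
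\item If $q\le n$, then $F$ is an isometry for the Bergman metrics, up to a constant factor.
\end{enumerate}
\end{theorem}

For fixed $q-n$, the classification of non-split maps is therefore the same for all large $n$. Part (b) is sharp even among non-split maps, as shown by the proper map
\begin{equation}\label{e:ex}
(t,z'')\longmapsto\begin{pmatrix}t^2&0&z''\\0&t^2&tz''\end{pmatrix},\qquad (t,z'')\in\BB^n\subset\CC\times\CC^{n-1},
\end{equation}
into $\DI_{2,n+1}$. In contrast with balls and type IV domains, isometric rigidity thus fails in codimension two however large $n$ is. The rationality theorem of Forstneri\v c \cite{Fo} fails as well: for each $k\geq1$ we construct a non-split proper map into $\DI_{2,n+k+1}$ which is holomorphic near the closed ball and algebraic of degree exactly $k+1$. Other non-isometric maps into classical domains are given in Xiao--Yuan \cite{XY2}.

\begin{remark}
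In Theorem~\ref{main}(b), the bound $r\le p-1$ is optimal, and the conclusion fails for $q=2n-p$ (Example~\ref{ex:mok}). We do not decide what happens for $2n-4p+2<q<2n-p$. Our range does not contain the exceptional case $n=3$, $p=q=2$ of \cite{RS2}. Part (b) has the same form as Huang's semi-linearity theorem \cite{H03} for maps between balls of larger codimension.
\end{remark}

The paper is organized as follows. Section~\ref{sec:2} contains the models and two lemmas. In Section~\ref{sec:3}, we normalize the map and construct the foliation. In Section~\ref{sec:4}, we differentiate across its leaves and complete the proof of Theorem~\ref{main}. In Section~\ref{sec:5}, we prove Theorem~\ref{two} and construct the examples.

\section{Preliminaries}\label{sec:2}

\subsection{The Grassmannian model}
We write $(\cdot,\cdot)$ and $|\cdot|$ for positive definite products and norms. Let $E=\CC^{n+1}$ and $W=\CC^{p+q}$ carry the standard Hermitian forms $\ip\cdot\cdot$ of signatures $(1,n)$ and $(p,q)$, linear in the first argument. Then $\BB^n$ is the set of positive lines in $E$, with $Z=(1,z)$ representing $z$. Likewise, $\DI_{p,q}$ is the set of positive $p$-planes in $W$, with $A$ corresponding to the row span of $(I,A)$. Linear isometries act by automorphisms.

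We regard $F$ as a holomorphic subbundle $L$ of the trivial bundle with fiber $W$. Derivatives of type $(0,1)$ preserve the sections of $L$, and those of type $(1,0)$ preserve the sections of $L^\perp$. At a point sent to the boundary, $L$ is positive semidefinite with nonzero kernel $L\cap L^\perp$.

If $E'\subset E$ has signature $(1,n')$, then $F$ is split on the ball in $\PP(E')$ exactly when there is a linear isometry $V\colon E'\to W$ with
\begin{equation}\label{e:split}
L(Z)=\CC VZ\oplus\bigl(L(Z)\cap(VE')^\perp\bigr).
\end{equation}
We shall use the following observation twice. If $n'\geq 2$ and $\varepsilon$ is an $E'$-valued CR function on an open piece of the sphere in $\PP(E')$, then
\begin{equation}\label{e:obs}
\ip{\varepsilon}{Z}\equiv0\quad\Longrightarrow\quad \varepsilon\in\CC Z.
\end{equation}
Indeed, differentiation gives $\ip{\varepsilon}{XZ}=0$ for all tangential $(1,0)$ fields $X$, and $Z$ and the vectors $XZ$ span $Z^\perp\cap E'$.

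\subsection{Two lemmas}
For $l=0$, the first lemma is the quadratic case of Huang's lemma \cite{H99}. The last step of its proof is in the spirit of Wood's results on quadratic maps between spheres \cite{Wo}.

\begin{lemma}\label{l:quad}
Let $\phi\colon\CC^d\to\CC^c$ be a homogeneous holomorphic quadratic map and let $T\colon\CC^d\times\CC^d\to\CC^l$ be sesquilinear. Suppose that $c+2l<d$ and
\begin{equation}\label{e:quad}
|\phi(z)|^2+|T(z,z)|^2=|z|^2A(z,z)
\end{equation}
for a Hermitian form $A$. Then $\phi=0$ and $T(z,z)=\tau|z|^2$ for some $\tau\in\CC^l$.
\end{lemma}

\begin{proof}
Fix a unit vector $z_0$. Subtracting $T(z_0,z_0)|z|^2$ from $T(z,z)$ preserves the form of \eqref{e:quad}, so we may assume $T(z_0,z_0)=0$. Note that $A\ge0$. Substitute $z=z_0+\lambda e$ and compare the coefficients of $|\lambda|^2$. With $\mu=(e,z_0)$, we obtain
\begin{multline*}
|d\phi_{z_0}(e)|^2+|T(e,z_0)|^2+|T(z_0,e)|^2\\
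=A(z_0,z_0)(|e|^2-|\mu|^2)+A(e+\mu z_0,e+\mu z_0).
\end{multline*}
The left side vanishes for some $e\ne0$, since $c+2l<d$. If $A(z_0,z_0)>0$, the right side is positive for all $e\neq0$. Hence $A(z_0,z_0)=0$ and $\phi(z_0)=0$. As $z_0$ is arbitrary, $\phi=0$.

Since $A\geq0$, we also have $z_0\in\ker A$. For real $\lambda$, the coefficient of $\lambda^2$ now gives
\[
A(e,e)=|T(e,z_0)+T(z_0,e)|^2.
\]
So $\ker A$ has real codimension at most $2l$, and $T(z,z)=0$ on it by \eqref{e:quad}. For the original $T$, this means that every $z_0$ lies in a subspace of complex codimension at most $l$ on which $T(z,z)/|z|^2$ is constant. Any two such subspaces meet nontrivially, so this function is constant.
\end{proof}

The second lemma is a form of the known fact that a CR immersion with vanishing second fundamental form is linear; cf.\ Ebenfelt--Huang--Zaitsev \cite{EHZ}.

\begin{lemma}\label{l:lin}
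Let $N$ be a connected strictly pseudoconvex CR manifold of hypersurface type, with $(1,0)$ bundle $H$ of rank $d\geq1$ and a transversal real vector field $R$. Let $f$ be a vector-valued CR function such that $\mathcal E=\Span(f,Hf,Rf)$ has dimension $d+2$ everywhere. Suppose that $YXf\in\Span(f,Hf)$ for all sections $X,Y$ of $H$. Then $\mathcal E$ is a constant subspace.
\end{lemma}

\begin{proof}
All first derivatives of $f$ lie in $\mathcal E$. In particular, so do $\bar XYf=[\bar X,Y]f$ and $\bar XRf=[\bar X,R]f$. For a nonvanishing section $X$ of $H$, write $[\bar X,X]\equiv\lambda R$ modulo $H\oplus\bar H$, with $\lambda\neq0$. Since $XXf\in\Span(f,Hf)$, we have, modulo $\mathcal E$,
\[
0\equiv\bar XXXf=[\bar X,X]Xf+X[\bar X,X]f\equiv2\lambda XRf.
\]
Thus $\mathcal E$ is preserved by $H$ and $\bar H$, hence by their brackets.
\end{proof}

\section{Normalization, the kernel line, and the foliation}\label{sec:3}

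From now on $F$ is as in Theorem~\ref{main}. The assumption on $q$ reads
\begin{equation}\label{e:range}
c+3(p-1)\le n-2.
\end{equation}

\subsection{Normalization}
Let $U$ be an open piece of the sphere on which $F$ is smooth and takes values in the boundary. After shrinking $U$, we may assume that $k=\dim(L\cap L^\perp)$ is constant on $U$. In this section we view $U$ as a subset of the Heisenberg hypersurface $\Im w=|z|^2$, where $z\in\CC^{n-1}$.

Move any given point of $U$ to the origin by a Heisenberg translation. Choose coordinates $(a,b,x,e)\in\CC^k\oplus\CC^k\oplus\CC^{q-k}\oplus\CC^{p-k}$ on $W$ in which the form is $\Im(b,a)-|x|^2+|e|^2$ and $L(0)=\{b=0,\ x=0\}$. Near the origin, $L$ is spanned by the rows of
\begin{equation}\label{e:rows}
\begin{pmatrix}I&G&x&0\\0&2iy&t&I\end{pmatrix},
\end{equation}
where $G,x,y,t$ are holomorphic on the pseudoconvex side, smooth up to $U$, and zero at the origin. The Gram matrix of these rows is
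\[
\begin{pmatrix}\Im G-xx^*&\eta^*\\ \eta&I-tt^*\end{pmatrix},\qquad \eta=y-tx^*.
\]
It has corank $k$ on $U$, which gives the \emph{mapping equation}
\begin{equation}\label{e:me}
\Im G=xx^*+\eta^*(I-tt^*)^{-1}\eta\quad\text{on }U.
\end{equation}
We assign the weights $1$ to $z$ and $2$ to $w$. Subscripts denote the weighted homogeneous parts of the formal holomorphic Taylor series.

\begin{lemma}\label{l:corank}
We have $k=1$. After a rescaling, $G_1=0$, $G_2=w$, and $f_1=(x_1,y_1)$ is a linear isometry from $\CC^{n-1}$ into $\CC^{q-1}\oplus\CC^{p-1}$.
\end{lemma}

\begin{proof}
The terms of weights one and two in \eqref{e:me} give $G_1=0$ and $G_2=Cw$ with $C$ Hermitian, and
\[
C|z|^2=x_1x_1^*+y_1^*y_1.
\]
Since $\Im G>0$ on the pseudoconvex side, the Hopf lemma gives $C>0$. A change of the coordinates $(a,b)$ makes $C=I$.

Suppose $k\ge2$. The first two columns of $y_1$ vanish on a subspace of dimension at least $n-1-2(p-2)$. On this subspace the first two rows of $x_1$ are isometries with orthogonal ranges. Hence $q-2\ge 2(n-1)-4(p-2)$, which contradicts $q\le2n-4p+2$.
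\end{proof}

\subsection{The kernel line}
Put $\kappa=(I-tt^*)^{-1}\eta$. The line $L\cap L^\perp$ is spanned on $U$ by
\begin{equation}\label{e:v}
v=(1,G,x,0)-\kappa^*(0,2iy,t,I).
\end{equation}
We consider the directions in which this line is CR:
\[
H=\{X\in T^{1,0}U\mid \bar Xv\in\CC v\}=\{X\in T^{1,0}U\mid X\kappa=0\}.
\]
The first description does not depend on the normalization. The second shows that $H$ has corank $r\le p-1$ and that its fiber at the origin is $H_0=\ker y_1$. We shrink $U$ so that $r$ is constant and put $d=n-1-r$. By \eqref{e:range} and $n\geq3$,
\[
d>c+2(p-1),\qquad d\ge2.
\]

Let $f^{zz}=(x^{zz},y^{zz})$ be the part of $(x_2,y_2)$ that is quadratic in $z$, and put $T(z,\zeta)=t_1(z)x_1(\zeta)^*$.

\begin{lemma}\label{l:gauss}
There are a linear form $\ell$ and a vector $\tau\in\CC^{p-1}$ such that
\[
f^{zz}(z)=\ell(z)f_1(z),\qquad T(z,z)=\tau|z|^2\qquad\text{for all } z\in H_0.
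\]
\end{lemma}

\begin{proof}
Set $w=i|z|^2$ in \eqref{e:me}. The terms of bidegree $(2,1)$ in $(z,\bar z)$ give, after polarization,
\[
\bigl(f^{zz}(z),f_1(\zeta)\bigr)-\bigl(y_1(z),T(\zeta,z)\bigr)=\ell(z)\,(z,\zeta)
\]
for some linear form $\ell$. So for $z\in H_0$, the vector $\phi(z)=f^{zz}(z)-\ell(z)f_1(z)$ lies in the orthogonal complement of $\im f_1$, which has dimension $c$.

For $z\in H_0$, the terms of weight four on the right side of \eqref{e:me} are
\[
2\Re(x_3,x_1)+|x_2|^2+|y_2-T(z,z)|^2.
\]
Every term containing $w$ is divisible by $|z|^2$. Hence the part of bidegree $(2,2)$ shows that $|f^{zz}|^2+|T(z,z)|^2$ is divisible by $|z|^2$ on $H_0$. Since $|f^{zz}|^2=|\ell|^2|z|^2+|\phi|^2$, Lemma~\ref{l:quad} applies with $l=p-1$.
\end{proof}

Let $\mathcal L_j=\partial_{z_j}+2i\bar z_j\partial_w$. For $X=\sum X^j\mathcal L_j$ and any vector field $Y$, write $D_YX=\sum(YX^j)\mathcal L_j$. This operation is invariant under Heisenberg translations.

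\begin{lemma}\label{l:der}
For sections $X,Y$ of $H$, the following hold on $U$:
\begin{enumerate}[(i)]
\item $D_YX\in H$;
\item $D_{\bar Y}X\in H$ at every point where $(X,Y)=0$;
\item $YXv\in\Span(v,Hv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements do not depend on the normalization, so it suffices to check them at the origin. Up to terms of weight three,
\[
\kappa=y_1+y^{zz}+y^ww-T(z,z)
\]
with a constant vector $y^w$. By Lemma~\ref{l:gauss}, $y^{zz}=0$ on $H_0$. Differentiating $X\kappa=0$ along $Y$ and $\bar Y$ therefore gives, at the origin,
\[
y_1(D_YX)=0,\qquad y_1(D_{\bar Y}X)+(2iy^w-\tau)(X,Y)=0.
\]
This proves (i) and (ii).

Up to weight two, the terms of $v$ that contain $\kappa^*$ are all divisible by some $\bar z_j$ or by $\bar w$. So $Xv(0)=(0,0,x_1(X),0)$, and by Lemma~\ref{l:gauss},
\[
YXv(0)=\bigl(0,\,0,\,x_1(\ell(X)Y+\ell(Y)X+D_YX),\,0\bigr).
\]
Now (iii) follows from (i).
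\end{proof}

\subsection{The foliation}
The next proposition contains Theorem~\ref{main}(b).

\begin{proposition}\label{p:fol}
After shrinking, $U$ is foliated by leaves $N_s$, where $s$ runs through an open set $S\subset\mathbb R^{2r}$, with the following properties. Each $N_s$ has CR bundle $H$ and is an open piece of the sphere in $\PP(E_s)$, for a subspace $E_s\subset E$ of signature $(1,n-r)$. There are linear isometries $V_s\colon E_s\to W$ such that $V_sZ$ spans $L\cap L^\perp$ on $N_s$, and \eqref{e:split} holds on $N_s$ and on the whole ball in $\PP(E_s)$. Both $E_s$ and $V_s$ depend smoothly on $s$.
\end{proposition}

\begin{proof}
Let $\Delta=\Re(H\oplus\bar H)$. By Lemma~\ref{l:der}(i), $[H,H]\subset H$. By (ii), the bracket $[X,\bar Y]$ modulo $H\oplus\bar H$ vanishes whenever $(X,Y)=0$, so it is $(X,Y)$ times a fixed vector. Consequently $\Delta'=\Delta+[\Delta,\Delta]$ has rank $2d+1$ and is transversal to the contact distribution. The induced form $\omega\colon\Delta\times\Delta\to\Delta'/\Delta$ is nondegenerate.

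We claim that $\Delta'$ is integrable. Since $d\ge2$, for a nonvanishing section $X$ of $\Delta$ we can choose local sections $Y,Y'$ with $\omega(X,Y)=\omega(X,Y')=0$ and $\omega(Y,Y')\ne0$. By the Jacobi identity,
\[
[X,[Y,Y']]\in[\Delta,\Delta]\subset\Delta'.
\]
As $[Y,Y']$ spans $\Delta'/\Delta$, the claim follows.

Let $N$ be a leaf. It is strictly pseudoconvex with $(1,0)$ bundle $H$. We apply Lemma~\ref{l:lin} to the homogeneous coordinate vector $Z=(1,z,w)$ and to $v$, both of which are CR on $N$. The condition on second derivatives holds for $Z$ by Lemma~\ref{l:der}(i), since $\mathcal L_j\mathcal L_lZ=0$, and for $v$ by (iii). In both cases $f$ is null, $Hf$ is negative definite of dimension $d$ and orthogonal to $f$, and $\ip{Rf}{f}\ne0$. For $v$, this is seen at the origin from Lemma~\ref{l:corank}.

Thus $Z$ and $v$ map $N$ locally diffeomorphically onto open pieces of spheres, in constant subspaces $E_N\subset E$ and $E_N'\subset W$ of signature $(1,d+1)$. A smooth CR diffeomorphism between connected open pieces of spheres of dimension at least three is projective \cite{A}. Hence there is a linear isometry $V\colon E_N\to E_N'$ with $VZ\in\CC v$ on $N$. It is determined up to a unimodular factor by the kernel lines at finitely many points, so it can be chosen smoothly in the leaf.

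Let $\pi$ be the orthogonal projection onto $VE_N$. A CR section $e$ of $L$ along $N$ satisfies $\ip{\pi e}{VZ}=0$, so $\pi e\in\CC VZ$ by \eqref{e:obs}. The conditions $VZ\in L(Z)$ and $\pi L(Z)\subset\CC VZ$ are holomorphic. By boundary uniqueness they extend from $N$ to the ball in $\PP(E_N)$, and together they give \eqref{e:split}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:4}

It remains to prove (a). We return to the ball coordinates $Z=(1,z)$. The spaces $\PP(E_s)$ are transversal to the sphere, so they foliate a neighborhood of a point of $U$. Let $\Omega$ be the part of a small such neighborhood that lies in the closed ball, and let $s\colon\Omega\to S$ be the projection.

The space $\N_s=(V_sE_s)^\perp$ has dimension $c+r$ and signature $(p-1,c')$, where $c'=c+r-(p-1)\le c$. On $\Omega$ we have
\[
L=\CC u\oplus h,\qquad u=V_sZ,\quad h=L\cap\N_s.
\]
Here $h$ is a maximal positive subspace of $\N_s$, and it depends holomorphically on $Z$ along each leaf. We will show that $h$ is holomorphic on $\Omega$ and that $u$ can be made holomorphic modulo $h$.

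\subsection{Differentiation across the leaves}
For a section $Z$ of the bundle $\{E_s\}$ and a complex tangent vector $X$ of $S$, write
\[
XZ=\nabla_XZ+\alpha_XZ,\qquad X(VZ)=V(\nabla_XZ+A_XZ)+b_XZ,
\]
where $\nabla_XZ,\,A_XZ\in E_s$, $\alpha_XZ\in E_s^\perp$, and $b_XZ\in\N_s$. Then $\alpha$, $A$, and $b$ are tensors, and $A_X^*=-A_{\bar X}$.

For $Z$ representing a point of $\Omega$, the map $X\mapsto\alpha_XZ$ is onto $E_s^\perp$, because the leaves foliate $\Omega$. Its kernel
\[
T_Z=\{X\in\CC T_sS\mid\alpha_XZ=0\}
\]
thus has dimension $r$ and depends holomorphically on $Z\in E_s$.

If $\xi$ is a $(0,1)$ vector and $X=ds(\xi)$, then $\xi Z=0$ gives $\nabla_\xi Z=0$ and $X\in T_Z$. Counting dimensions, we see that these $X$ fill $T_Z$ and that $\CC T_sS=T_Z\oplus\overline{T_Z}$. At points of $U$ it suffices to take $\xi$ tangent to the sphere. Since $\xi u=VA_XZ+b_XZ$ lies in $L$, we obtain
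\begin{equation}\label{e:first}
A_XZ\in\CC Z,\qquad b_XZ\in h(Z)\qquad\text{for }X\in T_Z.
\end{equation}

\begin{lemma}\label{l:A}
There is an imaginary one-form $\theta$ on $S$ with $A=\theta\cdot\mathrm{Id}$.
\end{lemma}

\begin{proof}
Let $Z\in N_s$, so that $Z$ is null. By \eqref{e:first}, $\ip{A_XZ}{Z}=0$ for $X\in T_Z$. By skew-adjointness the same holds for $X\in\overline{T_Z}$, hence for all $X$. A sesquilinear form that vanishes on an open piece of the null cone is a multiple of $\ip\cdot\cdot$.
\end{proof}

\begin{lemma}\label{l:h}
For $X\in T_Z$ we have $b_{\bar X}E_s\perp h(Z)$. The bundle $h$ is holomorphic in the interior of $\Omega$.
\end{lemma}

\begin{proof}
On $U$ we have $u\in L^\perp$, so $\bar\xi u\in L^\perp$ for every tangential $(0,1)$ vector $\xi$. Hence $\ip{e}{b_{\bar X}Z}=0$ for $Z\in N_s$, $X\in T_Z$, and $e\in h(Z)$.

Let $X$ and $e$ depend holomorphically on $Z\in E_s$. Then $\varepsilon=b_{\bar X}^{\,*}e$ is holomorphic along the leaf. By \eqref{e:obs} and boundary uniqueness,
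\[
b_{\bar X}^{\,*}\,h(Z)\subset\CC Z\qquad\text{for }X\in T_Z
\]
holds throughout $\Omega$. Suppose that the left side is nonzero for some interior point $Z$ and some $X\in T_Z$. It is then nonzero for the same $X$ and all nearby $Z'\in\ker\alpha_X$. Hence $\ker\alpha_X\subset\im b_{\bar X}^{\,*}$, which gives $n+1-2r\le c+r$. This contradicts \eqref{e:range}, and the first assertion follows by continuity.

At interior points $h=L\cap u^\perp$. If $e$ is a section of $h$ and $\xi$ is a $(0,1)$ vector with $ds(\xi)=X$, then $\xi e\in L$ and
\[
\ip{\xi e}{u}=-\ip{e}{\bar\xi u}=-\ip{e}{b_{\bar X}Z}=0.
\]
So $\xi e\in h$.
\end{proof}

The connections induced on $\{E_s\}$ by $E$ and by $W$ are $\nabla$ and $\nabla+\theta$. Comparing their Gauss equations, we obtain, for all $X$ and all $Z,Z'\in E_s$,
\begin{multline}\label{e:G}
\ip{b_XZ}{b_XZ'}-\ip{b_{\bar X}Z}{b_{\bar X}Z'}\\
=(\alpha_{\bar X}Z,\alpha_{\bar X}Z')-(\alpha_XZ,\alpha_XZ')-d\theta(X,\bar X)\ip{Z}{Z'}.
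\end{multline}
Here $(\cdot,\cdot)=-\ip\cdot\cdot$ on the negative definite space $E_s^\perp$.

\begin{lemma}\label{l:flat}
The form $\theta$ is closed.
\end{lemma}

\begin{proof}
Let $X\in T_Z$. On $\ker\alpha_X$, equation \eqref{e:G} reads
\[
-d\theta(X,\bar X)\ip{Z'}{Z'}=\ip{b_XZ'}{b_XZ'}-\ip{b_{\bar X}Z'}{b_{\bar X}Z'}-|\alpha_{\bar X}Z'|^2.
\]
By Lemma~\ref{l:h}, $b_{\bar X}$ takes values in a negative definite space of dimension $c'$. So the right side has at most $p-1+c'=c+r$ positive squares and at most $c'+r\le c+r$ negative squares. On the other hand, $\ker\alpha_X$ contains a negative definite subspace of dimension $n-2r$, and $n-2r>c+r$ by \eqref{e:range}. Hence $d\theta(X,\bar X)=0$. This shows that the $(1,1)$ part of $s^*d\theta$ vanishes.

In the holomorphic line bundle $L/h$ we have $\db[u]=(s^*\theta)^{0,1}[u]$. Applying $\db$ again shows that the $(0,2)$ part of $s^*d\theta$ vanishes. Since $\theta$ is imaginary, so does the $(2,0)$ part.
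\end{proof}

We multiply $V_s$ by a unimodular function so that $\theta=0$. Then $[u]$ is a holomorphic section of $L/h$, and its squared norm is $\ip ZZ=1-|z|^2$.

The functional on $L$ that vanishes on $h$ and equals $1$ on $u$ is therefore holomorphic, with squared norm $(1-|z|^2)^{-1}$. Write it as $\zeta(I,F(z))\mapsto\zeta\nu(z)$, where $\zeta\in\CC^p$ is a row vector. This gives \eqref{e:iso} on the interior $\Omega^\circ$ of $\Omega$, which we may take connected.

\subsection{Continuation to the ball}
The matrix $M(z,z')=I-F(z)F(z')^*$ is invertible for all $z,z'\in\BB^n$. For $z\in\BB^n$, consider the linear system
\begin{equation}\label{e:sys}
\nu(z')^*M(z,z')^{-1}y=\frac1{1-(z,z')}\quad\text{for all }z'\in\Omega^\circ
\end{equation}
in the unknown $y\in\CC^p$. Its coefficients are holomorphic in $z$. By polarization of \eqref{e:iso}, it has the solution $y=\nu(z)$ when $z\in\Omega^\circ$. Hence, outside a proper analytic subset of $\BB^n$, its solutions form a holomorphic family of nonempty affine spaces.

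Let $\tilde\nu(z)$ be the solution that minimizes $y^*M(z,z)^{-1}y$. It is real analytic outside the exceptional set. Taking $z'=z$ in \eqref{e:sys} shows that, for $z\in\Omega^\circ$, the vector $\nu(z)$ is orthogonal to all differences of solutions. So $\tilde\nu=\nu$ there.

By analytic continuation, $\tilde\nu$ is holomorphic and satisfies \eqref{e:iso} outside the exceptional set. Since $M(z,z)\le I$, we have $|\tilde\nu|^2\le(1-|z|^2)^{-1}$, and Riemann's extension theorem completes the proof. \qed

\section{Proof of Theorem~\ref{two}, construction of maps, and examples}\label{sec:5}

\subsection{Targets of rank two}
Let $p=2$, so that $c=q+1-n$. If $r=0$, then $F$ is split. If moreover $q\le n$, then $q=n$ and $F$ is equivalent to a linear isometry. We may therefore assume $r=1$.

We keep the notation of Section~\ref{sec:4}, with $\theta=0$, and regard $\alpha_X$ as a linear form on $E_s$. For $Z\in N_s$ and $0\neq X\in T_Z$, the vector $b_XZ$ is nonzero by the definition of $H$. So it spans the positive line $h(Z)$.

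\begin{lemma}\label{l:hol}
The line $T_Z$ does not depend on $Z\in E_s$.
\end{lemma}

\begin{proof}
Otherwise $X\mapsto\alpha_X$ is injective, and the polynomial $\alpha_XZ$ in $(X,Z)$ is irreducible. By \eqref{e:first} and Lemma~\ref{l:h}, the polynomial $\ip{b_XZ}{b_{\bar X}Z'}$ vanishes on an open part of its zero set. It is thus divisible by $\alpha_XZ$ and, by symmetry, by $\overline{\alpha_{\bar X}Z'}$. Comparing degrees, we find a constant $\gamma$ with
\[
\ip{b_XZ}{b_{\bar X}Z'}=\gamma\,\alpha_XZ\,\overline{\alpha_{\bar X}Z'}.
\]
We polarize this quadratic identity in $X$, evaluate on the pair $(X,\bar X)$, and add \eqref{e:G}. The result is
\[
2\ip{b_XZ}{b_XZ}=(\gamma+1)|\alpha_{\bar X}Z|^2+(\gamma-1)|\alpha_XZ|^2
\]
for all $X$ and $Z$.

Taking $Z\in N_s$ and $0\ne X\in T_Z$ gives $\gamma+1>0$. Now choose $Z'$ with $\alpha_{\bar X}Z'=0\ne\alpha_XZ'$. The same formula, applied to $\bar X$ and $Z'$, shows that $b_{\bar X}Z'$ is a positive vector. It is orthogonal to $h(Z)$ by Lemma~\ref{l:h}, which is impossible because $\N_s$ has only one positive square.
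\end{proof}

Thus $S$ has a complex structure whose $(0,1)$ bundle is $T_Z$, and $E_s$ is a holomorphic family of hyperplanes. Let $s$ be a holomorphic coordinate, with derivatives $\partial$ and $\db$, and put
\[
\alpha=\alpha_\partial,\qquad b=b_\partial,\qquad b'=b_{\db}.
\]
The range of $b$ is negative definite and orthogonal to that of $b'$. We write $(\cdot,\cdot)=-\ip\cdot\cdot$ on it. Equation \eqref{e:G} becomes
\begin{equation}\label{e:G2}
\ip{b'Z}{b'Z'}=\alpha Z\,\overline{\alpha Z'}-(bZ,bZ').
\end{equation}
We shrink $S$ so that $b'$ has constant rank.

\begin{lemma}\label{l:K}
The kernel $K$ of $b'$ is a constant subspace of $E$, of dimension at least $n-c-1$, and $V_K=V_s|_K$ does not depend on $s$. There are holomorphic families of linear maps $\tilde V_s,B_s\colon E_s\to W$ such that
\begin{equation}\label{e:lin}
L(Z)=\Span(\tilde V_sZ,B_sZ),\qquad \tilde V_s|_K=V_K,\qquad \ker B_s=K.
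\end{equation}
Moreover, $B_s$ and $V_s-\tilde V_s$ are scalar multiples of $b'$.
\end{lemma}

\begin{proof}
The dimension bound follows from $\dim\N_s=c+1$. Let $Y\in K$. By \eqref{e:G2}, $\alpha Y\,\overline{\alpha Z}=(bY,bZ)$ for all $Z$, and in particular $|\alpha Y|=|bY|$. If this number were nonzero, the Cauchy--Schwarz inequality would give $|\alpha Z|\le|bZ|$ for all $Z$, and no vector $b'Z$ would be positive. Hence $\alpha$ and $b$ vanish on $K$.

Since $h$ is holomorphic, $(\db b')Z$ is parallel to $b'Z$ for all $Z$. If $\rk b'\ge2$, this implies that $\db b'$ is a scalar multiple of $b'$. If $\rk b'=1$, the same conclusion holds because $K=\ker\alpha$ and $\alpha$ is holomorphic up to a scalar factor. Thus $b'=gB$ with $B$ holomorphic and $g$ a nonvanishing function. Since $\db V=b'$, the map $\tilde V=V-\chi B$ is holomorphic when $\db\chi=g$.

Now let $Y$ be a section of $K$. Then $\db Y\in K$ because $B$ is holomorphic. Also $\partial Y\in E_s$, $\partial(VY)=V\partial Y$, and $\db(VY)=V\db Y$. It follows that
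\[
V\partial\db Y=\partial\db(VY)=\db(V\partial Y)=V\db\partial Y+b'\partial Y,
\]
so $\partial Y\in K$. Hence $K$ is constant, and $VY$ is constant for constant $Y\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}(a)]
Choose a maximal negative definite subspace $K_1\subset K$. Its dimension $l$ is at least $n-c-2$. Use orthonormal coordinates in which $z=(z',z'')$, with $z''\in K_1$, and in which $V_KK_1$ is spanned by the last $l$ basis vectors of $W$.

The function $s$ depends only on $z'$. The maps $\tilde V_s$ and $B_s$ send $E_s\cap K_1^\perp$ into $(V_KK_1)^\perp$. By \eqref{e:lin}, $L$ is locally spanned by two rows of the form $(e_1(z'),z'')$ and $(e_2(z'),0)$. Therefore
\[
F(z',z'')=\bigl(F'(z'),\ \nu(z')z''\bigr),
\]
first on an open set and then on the whole ball. The matrix $I-F'F'^*-|z''|^2\nu\nu^*$ is singular on $U$. This gives \eqref{e:iso} for $(F',\nu)$ on an open set, and hence everywhere. Finally, $z'$ has $n-l\le q-n+3$ components.
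\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}(b)]
Now $\dim\N_s=c+1\le2$. If $b'$ had rank two, its range would be $\N_s$ and $b$ would vanish. The two sides of \eqref{e:G2} would then have different ranks.

So $b'$ has rank one, $\dim K=n-1$, and the $E_s$ belong to the pencil of hyperplanes through $K$. The line $h$ is spanned by a holomorphic vector $f(s)\in(V_KK)^\perp$. The Gram determinant of $\tilde V_sZ$ and $f(s)$ is $\ip ZZ\ip ff$, so locally
\begin{equation}\label{e:det}
\det(I-FF^*)=(1-|z|^2)\,\ip ff\,|\psi|^2
\end{equation}
with $\psi$ holomorphic and nonvanishing. It suffices to show that the kernel $\Lambda(s,s')=\ip{f(s)}{f(s')}$ has rank one. We distinguish three cases.

\emph{Case 1: $K$ contains a positive vector $Z_0$.} Then $Z_0\in E_s$ for all $s$, so $\CC f(s)=L(Z_0)\cap(V_KZ_0)^\perp$ is constant.

\emph{Case 2: $K$ is negative semidefinite and degenerate.} Exactly one member of the pencil misses the ball, so the pencil defines a holomorphic map from $\BB^n$ onto $\CC$ with connected fibers. The quotient of $(V_KK)^\perp$ by its null line has signature $(1,c)$.

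The space $L\cap(V_KK)^\perp$ is nonzero on an open set, hence on all of $\BB^n$. It is a line, because $(V_KK)^\perp$ contains no positive plane. Its image in the quotient defines a holomorphic map from $\BB^n$ to $\BB^c$ that factors through $\CC$. This map is constant by Liouville's theorem, and so $\Lambda$ has rank one.

\emph{Case 3: $K$ is negative definite.} In part (a) we then have $z'=t\in\CC$, and we may take $s=t$. The map $F'$ is a single column, which we take to be zero if $c=0$. Setting $z''=0$ in \eqref{e:det} and polarizing, we find that, up to nonvanishing factors in $t$ and $\bar t'$,
\[
\Lambda(t,t')=\frac{1-(F'(t),F'(t'))}{1-t\bar t'}.
\]
This de Branges--Rovnyak kernel is positive semidefinite, because $F'$ maps the disc holomorphically into a ball \cite{AM}. Hence the values of $f$ span a positive semidefinite subspace of $(V_KK)^\perp$, a space of signature $(2,c)$.

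Suppose that $\Lambda$ does not have rank one. Then this subspace is a positive plane. In orthonormal coordinates, write $f=(f_1,f_2,0)$ with $f_2/f_1$ nonconstant, and $\tilde V_t(1,t,0)=(e_1,e_2,e_3)$, where $e_3=0$ if $c=0$. Computing the Gram determinant gives
\[
\frac{|e_1f_2-e_2f_1|^2}{|f_1|^2+|f_2|^2}=1-|t|^2+|e_3|^2.
\]
After polarization, the right side is a nonzero kernel of finite rank, while the left side is zero or has infinite rank. This contradiction completes the proof.
\end{proof}

\subsection{Construction of maps}
We note that the kernel line of a split map is CR wherever it is defined, since it is spanned by $VZ$.

\begin{example}\label{ex:mok}
In \eqref{e:rows}, take $k=1$, $G=w$, $t=0$, and let $x,y$ be independent coordinates. The Gram determinant is $\Im w-|x|^2-|y|^2$, and we obtain Mok's isometry \cite{Mok} from $\BB^{p+q-1}$ into $\DI_{p,q}$. It lies in the range of Theorem~\ref{main} when $q\ge2p$. Since a split map has source dimension at most $q$, we must have $r=p-1$.

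Next let $n>p\ge2$. Compose Mok's isometry for $q=2n-p$ with the Whitney map
\[
z\longmapsto(z_1,\dots,z_{n-1},z_1z_n,\dots,z_{n-1}z_n,z_n^2)
\]
into $\BB^{2n-1}$. We can choose the Cayley transform so that
\[
\kappa=y=(z_1z_n,z_3,\dots,z_p)/(1-z_2).
\]
If the composition is split on a subball of dimension at least two, then $y$ is constant there, by \eqref{e:v}. The generic level set of $y$ is an irreducible quadric of codimension $p-1$, and it contains no affine subspace of that codimension. So Theorem~\ref{main}(b) fails for $q=2n-p$.
\end{example}

\begin{example}
On the disc, $F'(t)=t^pI_p$ and $\nu(t)=(1,t,\dots,t^{p-1})^T$ satisfy \eqref{e:iso}. The suspension is a proper polynomial map from $\BB^n$ into $\DI_{p,n+p-1}$, which for $p=2$ is \eqref{e:ex}. We have
\[
\det(I-FF^*)=(1-|t|^{2p})^{p-1}\,|\nu|^2\,(1-|t|^2-|z''|^2),
\]
so for $p\geq2$ the map is not an isometry. Its kernel line is spanned by $\nu^*(I,F)=(1,\bar t,\dots)$, which is not CR, so the map is not split.
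\end{example}

\begin{example}
Let $k\ge1$ and let $a_1,\dots,a_k$ be distinct complex numbers of large modulus. Put
\begin{gather*}
C=\sum_{j=1}^k\frac1{s-a_j},\qquad \lambda=1-\sum_{j=1}^k\frac1{|s-a_j|^2},\\
t=\frac{5s+3C}4,\qquad \tau=\frac{3s+5C}4.
\end{gather*}
Then $|t|^2-|\tau|^2=|s|^2-|C|^2$. The rational function $t(s)$ has degree $k+1$ and is close to $5s/4$ for $|s|<2$. So it has an inverse branch $s(t)$ near the closed unit disc, on which $\lambda>0$.

For $(t,z'')\in\CC\times\CC^{n-1}$ and $\xi=(\xi_0,\xi_1)\in\CC^2$, set
\[
g=s\xi_1+\Bigl(\frac{k-1}2+\sum_{j=1}^k\frac{a_j}{s-a_j}\Bigr)\xi_0
\]
and
\[
\Phi(\xi)=\Bigl(\xi_1+C\xi_0,\ \frac{g-\xi_0}{\sqrt2}\ ;\ \frac{g+\xi_0}{\sqrt2},\ \tau\xi_0,\ \Bigl(\frac{\xi_1-\bar a_j\xi_0}{s-a_j}\Bigr)_{j=1}^k,\ \xi_0z''\Bigr).
\]
This vector lies in a space of signature $(2,n+k+1)$ and depends holomorphically on $(t,z'')$. Summing the identities
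\[
\frac{|\xi_1-\bar s\xi_0|^2}{|s-a_j|^2}=\Bigl|\frac{\xi_1-\bar a_j\xi_0}{s-a_j}\Bigr|^2+|\xi_0|^2-2\Re\frac{(\xi_1-\bar a_j\xi_0)\bar\xi_0}{\bar s-\bar a_j}
\]
over $j$, we find that
\[
\ip{\Phi(\xi)}{\Phi(\xi)}=\lambda\,|\xi_1-\bar s\xi_0|^2+(1-|t|^2-|z''|^2)\,|\xi_0|^2.
\]
Therefore $L=\Phi(\CC^2)$ defines a proper map from $\BB^n$ into $\DI_{2,n+k+1}$ that is holomorphic near the closed ball.

The kernel line is spanned by $\Phi(1,\bar s)$ and is not CR, so the map is not split. The Gram determinant is $\lambda\,(1-|t|^2-|z''|^2)$ and $\log\lambda$ is not harmonic, so the map is not an isometry.

Finally, $\xi_0$, $g$, and $\xi_1+C\xi_0$ are fixed linear forms in the coordinates of $\Phi(\xi)$. On the line $\xi_0=0$ in $L$, the quotient of the last two is $s$. Hence the entries of the map generate $\CC(s,z'')$ over $\CC(t,z'')$, and the map is algebraic of degree exactly $k+1$. It lies in the range of Theorem~\ref{two} as soon as $n\ge k+7$.
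\end{example}

\end{document}
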